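\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Deception and the Evolution of Preferences:\\
A Short Proof that Stability Implies Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heller and Mohlin (2019) showed that when preferences evolve together with
the ability to deceive, every match in a stable population of a generic game
is played efficiently. We give a short, self-contained proof. It uses one
inequality and one kind of mutant, who is indifferent among a set of actions
and never plays outside that set. The same tools recover the full
characterisation of stable outcomes, with a correction in the boundary case.
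\end{abstract}

\section{Introduction}

In the indirect evolutionary approach of \citet{GY}, preferences govern
behaviour, and the resulting material payoffs govern which preferences
spread. When preferences are observable, this process favours efficiency
\citep{DEY}. The reason is the secret handshake of \citet{Robson}: a mutant
can treat the incumbents as they treat each other, and play efficiently with
her own kind.

Deception complicates the argument, because a mutant who is willing to play
the efficient action can also be tricked into playing it. The main theorem of
\citet[henceforth HM]{HM} says that stability nevertheless implies efficiency
in generic games. \emph{The purpose of this paper is to give a simpler proof
of that theorem.}

\paragraph{Overview of the Model.}
We use HM's model. A type consists of a utility function and a costly
cognitive level. In a match between different levels, the higher player may
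deceive the lower one, in which case she picks his strategy from among those
that are undominated for him. Otherwise the two play a Nash equilibrium with
respect to their utilities. A population is stable if no small group of
entrants can outperform it.

\paragraph{Main Results.}
Theorem~\ref{thm:main} below is HM's Theorem~2. The original proof starts with
a three-part theorem on the most sophisticated incumbents, each part requiring
its own invasion, and then excludes three cases. In the hardest case, the
mutant is defined in one of two ways, one of which alters an incumbent's
utility entry by entry. Her deception equilibria are then selected with the
help of a purification lemma.

Our starting point is that \emph{a mutant needs to inherit nothing from an
incumbent's utility except the set of undominated actions}. Make her
indifferent within that set and averse to everything outside it. The
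indifference lets her copy each of the incumbent's equilibria, pure or mixed.
The aversion gives her the incumbent's protection against deceivers. This
removes the editing of utilities, the distinction between two kinds of mutant,
and the purification. The theorem on the highest types is not needed either.
The proof consists of two invasions, each by a single type, and one comparison
between incumbents, all evaluated by the same inequality.

Corollary~\ref{cor:char} then recovers HM's characterisation of the
environments in which a stable population exists. Their weak inequality
between the gain from deviating and the cost of deception turns out to have to
be strict.

\paragraph{Further Related Literature.}
HM's proof is the only earlier one we know of, and several of its ideas
survive here. These are the choice of an offending type of maximal level, the
addition of the efficient action to its undominated actions, and the
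observation that higher types will answer the added action in kind. Our Step~1
is their case (B), and the invasion in Step~2 adapts part (3) of their
Theorem~1. Fully indifferent entrants appear in \citet{DEY}, and the
perturbation in Lemma~\ref{lem:types} is a version of HM's ``pro-generous''
preferences. Lemma~\ref{lem:swap} is a special case of the standard first- and
second-order conditions for neutral stability (see, e.g., \citealp{HS}). For
efficiency results with several populations and no deception, see \citet{TJ}.
Our proofs invoke none of these results.

\paragraph{Structure.}
Section~\ref{sec:model} recalls the model, Section~\ref{sec:results} contains
the proofs, and Section~\ref{sec:conclusion} concludes.

\section{Model}\label{sec:model}

\subsection{Underlying Game and Types}

Fix a symmetric two-player game with a finite action set $A$ and fitness
payoff $\pi:A\times A\to\mathbb{R}$. Functions on $A\times A$ are extended
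bilinearly to the mixed strategies $\Delta(A)$. A \emph{type}
$\theta=(u_\theta,n_\theta)$ has a utility function $u_\theta$ on $A\times A$,
which may be rescaled to take values in $[0,1]$, and a level
$n_\theta\in\{1,2,\dots\}$. Level $n$ costs $k_n$, where $0=k_1<k_2<\cdots$
and $k_n\to\infty$.

We keep HM's standing assumption that $|A|\ge3$. Our proofs are valid whether
or not utilities related by a positive affine transformation are identified.
If they are not, the assumption on $|A|$ can be dropped.

\subsection{Configurations}

Let $\Sigma(\theta)$ be the set of \emph{undominated strategies} of $\theta$,
meaning those that are $u_\theta$-best replies to some strategy, and let
$D(\theta)$ be the set of pure actions among them. Every action in the support
of a best reply is itself a best reply, so
\begin{equation}\label{eq:D}
D(\theta)\subseteq\Sigma(\theta)\subseteq\Delta(D(\theta)).
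\end{equation}

Type $\theta$ deceives type $\eta$ with probability $q(n_\theta,n_\eta)$,
which is positive exactly when $n_\theta>n_\eta$. They then play a
\emph{deception equilibrium}, that is, a maximiser of $u_\theta$ on
$\Delta(A)\times\Sigma(\eta)$. If neither deceives the other, they play a Nash
equilibrium of the game with utilities $u_\theta$ and $u_\eta$, which is
symmetric if $\theta=\eta$. A deceiver best-replies to her victim's strategy.
Hence, in every role, type $\theta$ plays a strategy in $\Sigma(\theta)$.

\begin{defn}
A \emph{configuration} $(\mu,b)$ consists of a finitely supported distribution
$\mu$ over types and a \emph{behaviour policy} $b$. The types in the support
are the \emph{incumbents}. For each pair of incumbents, $b$ selects an
equilibrium for each of the two events, deception and no deception, that has
positive probability.
\end{defn}

Write $F(\theta,\eta)$ for the expectation, over these two events, of the
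fitness payoff $\pi$ that $\theta$ obtains against $\eta$. The fitness of
$\theta$ against the incumbent population is
\[
\Pi(\theta)=\sum_\eta\mu(\eta)F(\theta,\eta)-k_{n_\theta}.
\]
We extend $F$ and $\Pi$ to distributions over types by taking expectations.

\subsection{Evolutionary Stability}

A \emph{focal extension} of $(\mu,b)$ adds finitely many mutant types,
possibly none, and selects equilibria for the matches that involve them. Play
among incumbents is unchanged. The extension defines a \emph{type game} with
payoff matrix $B(\theta,\eta)=F(\theta,\eta)-k_{n_\theta}$.

\begin{defn}
A configuration $(\mu,b)$ is a \emph{neutrally stable configuration (NSC)} if,
for every focal extension and every distribution $\nu$ over its types,
\begin{equation}\label{eq:nss}
(\nu-\mu)^{T}B\bigl(\mu+\varepsilon(\nu-\mu)\bigr)\le0
\quad\text{for all sufficiently small }\varepsilon>0.
\end{equation}
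\end{defn}

In other words, $\mu$ is a neutrally stable strategy \citep{MS} of every such
type game. HM's formulation also quantifies over the population share of the
mutants. It is equivalent, because $B$ does not depend on that share.

\section{Results}\label{sec:results}

\subsection{Preliminary Definitions and Lemmas}

A profile $(a,a')$ is \emph{efficient} if it maximises the total payoff
$\pi(a,a')+\pi(a',a)$. The game is \emph{generic} if profiles that differ as
unordered pairs have different payoffs and different total payoffs. We use
genericity only through the uniqueness, up to order, of the efficient profile.

The first lemma is all that the proof of the theorem needs from stability.

\begin{lem}\label{lem:swap}
Consider a focal extension of an NSC. Let $\theta$ be an incumbent, and let
$m$ be any type, or distribution over types, in the extension. Then
$\Pi(m)\le\Pi(\theta)$, and in case of equality
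\begin{equation}\label{eq:swap}
F(m,m)+F(\theta,\theta)\le F(m,\theta)+F(\theta,m).
\end{equation}
\end{lem}

\begin{proof}
Obtain $\nu$ from $\mu$ by moving the mass $p=\mu(\theta)>0$ from $\theta$ to
$m$. The left-hand side of \eqref{eq:nss} becomes
\[
p\,\bigl[\Pi(m)-\Pi(\theta)\bigr]+\varepsilon p^2
\bigl[F(m,m)+F(\theta,\theta)-F(m,\theta)-F(\theta,m)\bigr].\qedhere
\]
\end{proof}

The second lemma supplies the mutants.

\begin{lem}\label{lem:types}
For each non-empty $S\subseteq A$, every level contains infinitely many types
$m$ such that:
\begin{enumerate}
\item[(i)] the set of best replies of $m$ to any strategy is $\Delta(S)$;
\item[(ii)] against any lower type $\eta$, some deception equilibrium
maximises $m$'s fitness payoff $\pi$ on $\Delta(S)\times\Sigma(\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $u(a,a')=t\cdot\mathbf{1}_S(a)$ with $t\in(0,1]$. Then (i) is clear, and
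(ii) holds because every profile in $\Delta(S)\times\Sigma(\eta)$ is a
deception equilibrium.

If affinely equivalent utilities are identified, take instead
$u(a,a')=\mathbf{1}_S(a)+v(a')$, where $v\in\mathbb{R}^A$ respects all strict
comparisons made by $w(a')=\max_{a\in S}\pi(a,a')$. These $v$ form a non-empty
open set, and the $v$ giving any one equivalence class lie in a plane. As
$|A|\ge3$, infinitely many classes arise. Again (i) is clear. For (ii), let
$a'$ maximise $v$, and hence $w$, on $D(\eta)$, and let $a\in S$ attain
$w(a')$. By \eqref{eq:D}, $(a,a')$ is the required deception equilibrium.
\end{proof}

Let $\theta$ be an incumbent and let $S\supseteq D(\theta)$. An
\emph{$S$-imitator} of $\theta$ is a non-incumbent type $m$ of level
$n_\theta$, given by Lemma~\ref{lem:types}, that plays as follows against each
incumbent $\eta$ (including $\eta=\theta$). Without deception, $m$ takes the
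place of $\theta$ in the Nash equilibrium between $\theta$ and $\eta$. When
$m$ deceives $\eta$, they play the equilibrium in (ii).

Since $\theta$ only plays strategies in $\Delta(S)$, the first profile is a
Nash equilibrium by (i), and the second pays $m$ at least what $\theta$ gets
from deceiving $\eta$. Thus $m$ has the same cost and the same deception
probabilities as $\theta$, and \emph{unless she is deceived, she earns at
least as much as $\theta$ against every incumbent}. To complete a focal
extension, we must choose her strategy against her own type, for which any
element of $\Delta(S)$ will do, and the equilibria in which she is deceived.

\subsection{Efficiency of NSCs in Generic Games}

\begin{thm}[HM, Theorem 2]\label{thm:main}
Let $(\mu,b)$ be an NSC of a generic game with efficient profile
$(\bar a,\bar a)$. Then all incumbents play $\bar a$ in all matches, with or
without deception.
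\end{thm}

\begin{proof}
Subtract a constant from $\pi$ so that $\pi(\bar a,\bar a)=0$. As the
efficient profile is unique,
\begin{equation}\label{eq:eff}
\pi(\sigma,\sigma')+\pi(\sigma',\sigma)\le0,
\quad\text{with equality only if }\sigma=\sigma'=\bar a.
\end{equation}
Call an incumbent \emph{cooperative} if it plays $\bar a$ against its own
type. For such a type, $\bar a$ is a best reply to $\bar a$.

\medskip\noindent
\emph{Step 1: Cooperative incumbents $\theta,\eta$ always play
$(\bar a,\bar a)$ with each other.}
Lemma~\ref{lem:swap}, applied in both directions, gives
$\Pi(\eta)=\Pi(\theta)$. So \eqref{eq:swap} gives
$0\le F(\eta,\theta)+F(\theta,\eta)$, and the claim follows from
\eqref{eq:eff}.

\medskip
It therefore suffices to show that every incumbent $\theta$ is cooperative. By
downward induction on the level, we may assume that all incumbents of level
higher than $n_\theta$, if there are any, are cooperative.

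\medskip\noindent
\emph{Step 2: Type $\theta$ earns at most $0$ whenever it is deceived.}
Suppose that, when an incumbent $\eta$ deceives $\theta$, type $\theta$ plays
$\sigma$ and $\eta$ plays $\sigma'$, with $\pi(\sigma,\sigma')>0$. Let $\tau$
be an incumbent of the highest level. Both $\tau$ and $\eta$ are cooperative,
so $F(\tau,\eta)=0$ by Step~1.

Introduce an $A$-imitator $m$ of $\tau$ who plays $\bar a$ against her own
type, and make one change: without deception, $m$ and $\eta$ play
$(\sigma,\sigma')$. This is a Nash equilibrium, since $m$ is indifferent and
$\sigma'$ is a best reply of $\eta$ to $\sigma$. If $m$ deceives $\eta$, she
earns at least $\pi(\sigma,\sigma')$ by (ii). Hence
$F(m,\eta)>0=F(\tau,\eta)$. Nobody deceives $m$, so she does at least as well
as $\tau$ against the other incumbents. Thus $\Pi(m)>\Pi(\tau)$, contrary to
Lemma~\ref{lem:swap}.

\medskip\noindent
\emph{Step 3: Type $\theta$ is cooperative.}
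Put $S=D(\theta)\cup\{\bar a\}$, and introduce an $S$-imitator $m$ of $\theta$
who plays $\bar a$ against her own type. Consider an incumbent $\eta$ who
deceives $m$, and so chooses her strategy from $\Sigma(m)=\Delta(S)$. By
\eqref{eq:D}, inducing an action in $D(\theta)$ gives $\eta$ no more utility
than the deception equilibrium it uses against $\theta$. Since $\eta$ is
cooperative, inducing $\bar a$ gives it no more utility than
$(\bar a,\bar a)$. Both profiles are feasible, so one of them is a deception
equilibrium against $m$. Select it.

By Step~2, either profile pays $m$ at least what $\theta$ earns when deceived
by $\eta$. Hence $\Pi(m)\ge\Pi(\theta)$, and Lemma~\ref{lem:swap} yields
\eqref{eq:swap}. Here $F(m,m)=0$ and
$F(m,\theta)=F(\theta,m)=F(\theta,\theta)$, so \eqref{eq:swap} says that
$F(\theta,\theta)\ge0$. By \eqref{eq:eff}, $\theta$ is cooperative.
\end{proof}

\begin{rem}
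When $\theta$ has a dominated action, HM's mutant is obtained by raising
$u_\theta(\bar a,\bar a)$ until $\bar a$ is a best reply to itself. Such a
mutant need not be able to copy mixed equilibria. If $\theta$ mixes $\bar a$
with another action against its own type, any increase in this entry destroys
the indifference between the two. Property (i) avoids the difficulty.
\end{rem}

\subsection{Characterisation of NSCs in Generic Games}

The proof of the main theorem is complete. We add that the same lemmas give
the rest of HM's characterisation. For an efficient profile $(\bar a,\bar a)$,
define the \emph{deviation gain} and the \emph{effective cost of deception} by
\[
g=\max_{a\in A}\pi(a,\bar a)-\pi(\bar a,\bar a),
\qquad c=\min_{n\ge2}\frac{k_n}{q(n,1)}>0.
\]
The minimum exists because $k_n\to\infty$. Call $\tilde a$ a \emph{punishment
action} if $\pi(a,\tilde a)<\pi(\bar a,\bar a)$ for all $a$.

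\begin{cor}\label{cor:char}
If a generic game has an NSC, then its efficient profile is symmetric, all
incumbents have level $1$, and $g<c$. Conversely, an NSC exists if the
efficient profile is symmetric, $g<c$, and there is a punishment action.
\end{cor}

\begin{proof}
Normalise the maximal total payoff to $0$, and consider an NSC.

\emph{Symmetry} (following HM). Suppose that the efficient profile is
asymmetric, and let $\tau$ be an incumbent of the highest level. Then
$F(\tau,\tau)<0$. Introduce two $A$-imitators of $\tau$. They play the
efficient profile with each other, and each plays against her own type as
$\tau$ does against $\tau$. Their equal mixture $m$ has $\Pi(m)\ge\Pi(\tau)$,
$F(m,\tau)=F(\tau,m)=F(\tau,\tau)$, and $F(m,m)=F(\tau,\tau)/2$. This
contradicts Lemma~\ref{lem:swap}. So Theorem~\ref{thm:main} applies.

\emph{Levels.} A level-$1$ mutant from Lemma~\ref{lem:types} with
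$S=\{\bar a\}$ can play $(\bar a,\bar a)$ in every match, for a fitness of
$0$. By Lemma~\ref{lem:swap}, each incumbent $\theta$ has
$0\le\Pi(\theta)=-k_{n_\theta}$, so $n_\theta=1$.

\emph{The inequality.} Suppose that $g\ge c$, and let $n$ attain $c$. Take a
level-$n$ mutant $m$ with $S=A$ who deceives as in (ii) and otherwise plays
$(\bar a,\bar a)$. She earns at least $g>0$ when she deceives, so
$\Pi(m)\ge q(n,1)g-k_n\ge0=\Pi(\theta)$ for any incumbent $\theta$. Her
deception profile is not $(\bar a,\bar a)$, so \eqref{eq:eff} gives
$F(m,\theta)+F(\theta,m)<0=F(m,m)+F(\theta,\theta)$. This contradicts
Lemma~\ref{lem:swap}.

\emph{Converse} (HM's construction). Let the only incumbent $\theta$ have
level $1$ and play $\bar a$. Put $u_\theta(\bar a,a')=0$ and
$u_\theta(\tilde a,a')=\mathbf{1}_{a'\ne\bar a}$, and let
$u_\theta(a,a')=-1$ for all other $a$. This type only ever uses $\bar a$ and
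$\tilde a$, and its unique best reply to any strategy other than $\bar a$ is
$\tilde a$. So an opponent earns at most $g$ by deceiving it. Without
deception she earns at most $0$, with equality only at $(\bar a,\bar a)$. As
$g<c$, every type $m$ has $\Pi(m)\le0=\Pi(\theta)$, with equality only if $m$
has level $1$ and plays $(\bar a,\bar a)$ with $\theta$. Thus every $\nu$
satisfies either $\Pi(\nu)<0$, or $\Pi(\nu)=0$ and
$F(\nu,\nu)\le0=F(\theta,\nu)$. In both cases \eqref{eq:nss} holds.
\end{proof}

\begin{rem}
HM's Corollary~2 has $g\le c$ in place of $g<c$. At $g=c$ a deceiving mutant
can match the incumbents' fitness against the incumbent population. But her
victims lose more than she gains, so she is strictly ahead as soon as her
population share is positive.
\end{rem}

\section{Conclusion and Directions for Future Research}\label{sec:conclusion}

The secret handshake survives deception because it requires the mutant to
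accept only one new action. Higher types answer that action with the efficient
payoff, and stability ensures that their victims were earning no more than
this to begin with. The proof of Theorem~\ref{thm:main} compares each mutant
only with an incumbent of her own level, so it uses no property of the cost
function. It does use the uniqueness of the efficient profile, which makes the
mutant's handshake coincide with that of the higher types. It would be
interesting to know which games with several efficient profiles satisfy the
same conclusion that all matches are efficient.

\end{document}
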